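# Hiding Among Decoys: Covert Capacity of Gaussian Channels with an Uninformed Jammer

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the largest rate $C(\delta)$ at which a user can communicate over a Gaussian channel while a warden's detection advantage stays below $\delta$. The user is helped by a jammer that does not know whether a transmission takes place. This rate was known to be positive, but its value and the best jamming strategy were not known. We prove converse results that hold for all codes and all jamming signals. They determine $C(\delta)$ for every $\delta$ when the receiver can cancel the jammer, and for every small $\delta$ when the receiver hears the jammer better than the warden does. They also determine $\lim_{\delta\to0}C(\delta)/\delta$ whenever the receiver's signal-to-interference ratio does not exceed the warden's. For the remaining channels we obtain bounds that agree to first order at low jamming power and, except at integer gain ratios, at high jamming power. Our jammers send codewords rather than noise, which can increase the covert rate by an unbounded factor.

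## I. Introduction

Covert communication aims to keep an adversary, the warden, from noticing that a transmission takes place. Over a Gaussian channel with known statistics, this restricts a user to the order of $\sqrt n$ bits in $n$ channel uses [1]–[3].

Sobers, Bash, Guha, Towsley and Goeckel [4] showed that a friendly jammer removes this restriction, even if it is *uninformed*, that is, unaware of whether the user transmits. Their jammer sends Gaussian noise whose power is drawn at random for each block. The warden cannot attribute a small increase in received power to the user, so a positive rate is achievable for any fixed covertness level $\delta>0$.

Many later works tune such artificial noise, for example for full-duplex receivers [5], multiple antennas [6], or intermittent jamming [7]. In continuous time, [8] obtained positive rates with a jammer that sends a random number of signals resembling the user's. For discrete channels, bounds are known under channel uncertainty [9] and with cooperative jammers [10]. A Gaussian capacity result was recently found for a helper that knows the messages [11]. To our knowledge, no converse over arbitrary codes and jamming signals was available for the Gaussian model of [4]. Its capacity, and whether Gaussian noise is a good jamming signal at all, thus remained open.

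Our starting point is the work of Bounhar, Sarkiss and Wigger [12] on multi-access channels with covert and non-covert users. There, the non-covert signal is a codeword whose statistics are designed for the benefit of the covert users. The receiver decodes it first, ignoring the sparse covert signals. Their scheme also lets a user send dummy symbols with the statistics of a covert codeword. In [12] the warden knows the non-covert codeword, and the square-root law applies. We carry these ideas over to a signal that the warden does not know.

To describe the results, normalize the outputs at the receiver and the warden as
$$Y=aX+bS+N_Y,\qquad Z=X+S+N_Z, \tag{1}$$
where $X$ is the covert signal, $S$ is the jamming signal of power at most $\Lambda$, and the noises have unit variance. The capacity $C(\delta)$ turns out to be of order $\delta$, so the quantity of interest is $L=\lim_{\delta\to0}C(\delta)/\delta$. Even at the largest admissible covert power, Gaussian-noise jamming only yields
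$$L_{\rm G}=\frac{a^2\Lambda}{2(1+b^2\Lambda)}. \tag{2}$$
We show that
$$L=\begin{cases}\tfrac12a^2\Lambda, & b>1\text{ or }b=0,\\[1mm] \tfrac12\min\big\{a^2\Lambda,\ \log(1+b^2\Lambda)+(b-a)^2\Lambda\big\}, & 0<b\le1\text{ and }a\le b.\end{cases} \tag{3}$$
For $0<b\le1$ and $a>b$ we obtain bounds but not the exact value.

Our converse shows that, for $b\le 1$, any jammer can be replaced by a sum of nearly independent copies of the covert signal. The proof uses a change of measure in the spirit of [13], reverse hypercontractivity as in [14], and the regularity of Gaussian mixtures, which [15] used for interference channels. Our schemes also draw on helper codewords for wiretap channels [16], capacity per unit cost [17], and superpositions of words from a common dictionary [18], [19].

Our main contributions are the following:

- We determine $C(\delta)$ when the receiver knows the jamming signal or hears it strongly enough (Theorem 1).
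- For $0<b\le1$ we bound $L$ from both sides (Theorem 2), and the bounds coincide when $a\le b$ (Corollary 1).
- For all gains, we determine the coefficient of the linear growth of $L$ in the jamming power (Corollary 2).
- We show that no secret key is needed for our achievability results when $b\le1$ and $a\ne b$ (Proposition 1).

*Notation:* Logarithms are natural and $x^+=\max\{x,0\}$. We write $\mathbb H$, $h$, $\mathbb I$ and $\mathbb D$ for entropy, differential entropy, mutual information and relative entropy, and $\mathbb V(P,Q)=\sup_{\mathcal A}|P(\mathcal A)-Q(\mathcal A)|$. The letter $N$, with or without indices, denotes a standard Gaussian vector, independent of everything else unless defined otherwise. Terms $o_{\rm P}(1)$ vanish in probability.

*Paper Outline:* Section II describes the setup and Section III presents the schemes and results. Section IV treats communication without a key, and Section V concludes. The technical proofs are in the appendices.

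## II. The Gaussian Channel with an Uninformed Jammer: Setup

All signals in (1) are vectors in $\mathbb R^n$, and $a\neq0$, $b\ge0$, $\Lambda>0$ are known constants. Any real Gaussian channel on which the warden hears both transmitters takes this form after rescaling.

The message $W$ is uniform over $\{1,\dots,\mathsf M\}$. The user and the receiver share a key $K$ of arbitrary distribution, which also contains any local randomness of the user. The jammer draws $S$ from an arbitrary distribution subject to
$$\|S\|^2\le n\Lambda\quad\text{almost surely}. \tag{4}$$
The variables $W$, $K$ and $S$ are independent.

*Under $\mathcal H=0$:* The user sends $X=0$.

*Under $\mathcal H=1$:* The user sends $X=\varphi(W,K)$. The receiver, which knows the hypothesis, guesses $\widehat W=g(Y,K)$, and $P_e\triangleq\Pr[\widehat W\ne W]$.

The distribution of $S$ is the same under both hypotheses. The warden knows all functions and distributions, but not $(W,K,S)$. Let $Q_0$ and $Q_1$ be the distributions of $Z$ under the two hypotheses. The smallest possible sum of the warden's two error probabilities is $1-\mathbb V(Q_0,Q_1)$, which is the criterion used in [4].

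**Definition 1.** Given $\delta\in(0,1)$, a rate $R$ is achievable if there is a sequence of codes and jamming distributions with
$$\liminf_{n\to\infty}\frac{\log\mathsf M}{n}\ge R,\qquad \lim_{n\to\infty}P_e=0,\qquad \limsup_{n\to\infty}\mathbb V(Q_0,Q_1)\le\delta .$$
The supremum of achievable rates is $C(\delta)$. It is denoted $C_0(\delta)$ when the receiver also observes $S$.

**Remark 1.** The quantity $C_0(\delta)$ describes a jammer that shares its randomness with the receiver, or a full-duplex receiver with perfect cancellation. One use of the complex AWGN channel in [4], whose gains are real, equals two uses of (1). We limit the jamming energy in every block, as the scheme in [4] does asymptotically. A limit that holds only in expectation is not treated.

## III. The Gaussian Channel with an Uninformed Jammer: Results

### A. Useful Definitions

Let
$$\ell\triangleq\lceil1/\delta\rceil-1,\qquad P_\delta\triangleq\Lambda/\ell,$$
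so that $\ell\delta<1\le(\ell+1)\delta$. For $b>0$, let
$$\gamma\triangleq a/b,\qquad \Omega\triangleq b^2\Lambda .$$
Thus $\Omega$ is the interference-to-noise ratio at the receiver, and $\gamma^2$ is the receiver's signal-to-interference ratio divided by the warden's. Finally, let $L^-$ and $L^+$ be the lower and upper limits of $C(\delta)/\delta$ as $\delta\to0$. We write $L$ when they coincide.

### B. A Basic Coding Scheme

Fix a dimension $d$ and a distribution $P_\xi$ on $\mathbb R^d$. Let $n$ be a multiple of $d$; leftover channel uses stay idle.

*Codebook generation:* Draw $\mathsf M$ independent codewords, each consisting of $n/d$ i.i.d. blocks of law $P_\xi$. This codebook is the key.

*Encoding and jamming:* Under $\mathcal H=1$ the user sends the codeword $X$ of index $W$. Under both hypotheses, the jammer draws a level $T$ uniformly from $\{0,\dots,\ell\}$ and sends the sum of $T$ independent vectors distributed as $X$. We call these vectors *decoys*.

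Let $\mu_k$ be the law of the sum of $k$ decoys and the warden's noise. Then
$$Q_0=\frac1{\ell+1}\sum_{k=0}^{\ell}\mu_k,\qquad Q_1=\frac1{\ell+1}\sum_{k=1}^{\ell+1}\mu_k,\qquad \mathbb V(Q_0,Q_1)\le\frac1{\ell+1}\le\delta . \tag{5}$$
In all our schemes, a jamming signal that violates (4) is replaced by $0$. This will happen with vanishing probability, and so changes $P_e$ and $\mathbb V(Q_0,Q_1)$ by $o(1)$.

**Lemma 1.** Let $\xi_0,\dots,\xi_\ell\in\mathbb R^d$ be i.i.d. with $\mathbb E\|\xi_1+\dots+\xi_\ell\|^2<d\Lambda$. Then
$$C(\delta)\ge\frac1d\,\mathbb I\big(\xi_0;\ a\xi_0+b(\xi_1+\dots+\xi_\ell)+N\big).$$

*Proof:* See Appendix A. ∎

With Gaussian inputs, Lemma 1 gives the rate $\frac12\log\big(1+a^2P_\delta/(1+b^2\Lambda)\big)$, and hence $L^-\ge L_{\rm G}$.

### C. Refinements of the Coding Scheme

We make the jamming signal decodable in two ways.

When $b>1$, the jammer at level $k$ acts as an ordinary non-covert user. It sends a word from a Gaussian codebook whose rate is low enough for the receiver to decode it, but high enough to look like the sum of $k$ Gaussian decoys to the warden.

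When $b\le1$, no such rate exists. The user and the decoys then send rare, strong pulses from a common dictionary, which is just small enough for the jammer's pulses to be identified. The warden can identify them too, but (5) still holds. The receiver can only confuse one pulse of the user with some number $j$ of jamming pulses of the same shape. This is the origin of the minimum over $j$ in Theorem 2.

### D. Main Results

**Theorem 1.** For all gains and all $\delta\in(0,1)$,
$$C(\delta)\le C_0(\delta)=\frac12\log\left(1+\frac{a^2\Lambda}{\lceil1/\delta\rceil-1}\right). \tag{6}$$
Moreover, $C(\delta)=C_0(\delta)$ if $b=0$ or $b^2\ge1+a^2P_\delta$. In particular, $L=a^2\Lambda/2$ if $b=0$ or $b>1$.

*Proof:* See Appendix B for achievability and Appendix D for the converse. ∎

Thus $C_0(\delta)$ is a step function of $\delta$, and finitely many equally spaced jamming powers are optimal.

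**Theorem 2.** Let $0<b\le1$. With minima taken over the integers $j\ge0$,
$$L^-\ge\frac12\min_{j}\Big\{j\log(1+\Omega)+(\gamma-j)^2\Omega\Big\}, \tag{7}$$
$$L^+\le\frac12\min_{j}\Big\{\big(j^2+2j(\gamma-j)^+\big)\log(1+\Omega)+(\gamma-j)^2\Omega\Big\}. \tag{8}$$

*Proof:* See Appendix C for (7) and Appendix D for (8). ∎

**Corollary 1.** If $0<b\le1$ and $a\le b$, then
$$L=\tfrac12\min\big\{a^2\Lambda,\ \log(1+b^2\Lambda)+(b-a)^2\Lambda\big\}.$$

*Proof:* For $\gamma\le1$, both minima are attained at $j\in\{0,1\}$, where the expressions in (7) and (8) agree. ∎

**Corollary 2.** As $\Lambda\to\infty$, both $L^-/\Lambda$ and $L^+/\Lambda$ converge to
$$\tfrac12a^2\quad\text{if }b>1,\qquad\qquad \tfrac12\min_{j\in\{0,1,\dots\}}(a-jb)^2\quad\text{if }b\le1 .$$
If $0<b\le1$ and $a/b$ is a positive integer, $L^-$ and $L^+$ are of exact order $\log\Lambda$. As $\Lambda\to0$, both are asymptotic to $a^2\Lambda/2$ for all gains.

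*Proof:* The first two claims follow from Theorems 1 and 2, since for large $\Omega$ the minima are attained at a nonnegative integer closest to $\gamma$. The last follows from $L_{\rm G}\le L^-\le L^+\le a^2\Lambda/2$. ∎

**Remark 2.** For $b>0$, the value (3) is always strictly larger than $L_{\rm G}$. Moreover, $L_{\rm G}$ never exceeds $\gamma^2/2$, whereas $L^-$ is unbounded in $\Lambda$. At high jamming power, Gaussian noise is therefore suboptimal by an unbounded factor on every channel with $b>0$.

### E. Numerical Examples

The following values are for $b=1$ and $\Lambda=100$.

| $a$ | Gaussian noise (2) | Lower bound (7) | Upper bound (8) |
|---|---|---|---|
| 0.5 | 0.12 | 12.50 | 12.50 |
| 0.75 | 0.28 | 5.43 | 5.43 |
| 1 | 0.50 | 2.31 | 2.31 |
| 1.5 | 1.11 | 14.81 | 17.12 |
| 2 | 1.98 | 4.62 | 9.23 |

The capacity is not monotone in the gain of the legitimate link. For small $\delta$ it is more than five times larger at $a=0.5$ than at $a=1$, where amplitude no longer separates the user's pulses from the decoys.

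## IV. Extension to Communication Without a Key

**Proposition 1.** If $a\ne b$, the rate in Lemma 1 is achievable without a key. Hence no key is needed for $C_0(\delta)$, for (7) when $a\ne b$, or for Corollary 1 when $a<b$.

*Proof:* Make the codebook public, and let the decoys be codewords with independent uniform indices. They are still independent copies of $X$, so (5) holds for every codebook.

We may assume that the rate is positive. The indices of the message and the decoys are then distinct with probability tending to one. On average over the codebook, the analysis in Appendix A therefore applies to all codewords except the decoys.

To exclude these, let $v=\mathbb E\|\xi_0-\mathbb E\xi_0\|^2/d>0$ and let $\bar x$ be the mean of a randomly generated codeword. By the law of large numbers, $\langle Y,x-\bar x\rangle/n$ tends to $av$ if $x$ is the user's codeword and to $bv$ if it is a decoy. The receiver discards all codewords for which this statistic is closer to $bv$. By averaging, some sequence of codebooks makes both the error probability and the probability of violating (4) vanish. ∎

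## V. Conclusion

We determined the fundamental limit of covert communication with an uninformed jammer when the receiver knows the jamming signal, when it hears the jammer better than the warden does, and when its signal-to-interference ratio is at most the warden's. Whenever the jammer interferes at the receiver in these cases, decodable jamming strictly outperforms Gaussian noise. The exact value of $L$ for $0<b\le1$ and $a>b$ remains open. There, our bounds differ only in the coefficient of $\log(1+\Omega)$. Fading channels and imprecisely known gains are further directions.

## Appendix A: Proof of Lemma 1

The second moment of $\xi_1+\dots+\xi_k$ is nondecreasing in $k$. By the law of large numbers, (4) thus holds at every level with probability tending to one, and covertness follows from (5).

Let $I_k\triangleq\mathbb I(\xi_0;a\xi_0+b(\xi_1+\dots+\xi_k)+N)$, which is finite. By data processing, $I_k\ge I_\ell$ for $k\le\ell$. Let $\imath_k(x;y)$ be the corresponding information density, summed over the $n/d$ blocks. Choose $R,\eta>0$ with $R+\eta<I_\ell/d$, and let $\mathsf M=\lceil e^{nR}\rceil$. The receiver looks for a unique codeword $x$ with
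$$\max_{0\le k\le\ell}\imath_k(x;Y)\ge n(R+\eta).$$
At each level, the transmitted codeword passes this test with probability tending to one. Any other codeword $X'$ is independent of $Y$, and $\mathbb E\,e^{\imath_k(X';y)}=1$ for all $y$. By Markov's inequality, some wrong codeword passes with probability at most $(\ell+1)\mathsf Me^{-n(R+\eta)}$, which vanishes. ∎

## Appendix B: Achievability Proof of Theorem 1

A receiver that knows $S$ can subtract it, after which $S$ is independent of all its other observations and of $W$. Hence $C_0(\delta)$ equals the capacity for $b=0$. For $b=0$, Lemma 1 with $\xi_0\sim\mathcal N(0,P)$ and $P\uparrow P_\delta$ achieves (6).

Now let $b^2\ge1+a^2P_\delta$ and $0<P<P_\delta$. For $k=1,\dots,\ell$ we can choose $R_k$ with
$$\frac12\log(1+kP)<R_k<\frac12\log\left(1+\frac{kb^2P}{1+a^2P}\right). \tag{9}$$
Generate a public codebook of rate $R_k$ with i.i.d. $\mathcal N(0,kP)$ entries. At level $T=k\geq1$ the jammer sends a uniformly chosen word from this codebook, and at level $0$ it is silent. The user employs a secret codebook with i.i.d. $\mathcal N(0,P)$ entries and rate below $\frac12\log(1+a^2P)$.

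*Covertness:* We use the channel resolvability theorem [20]. If a uniformly chosen word of an i.i.d. random codebook is sent over a memoryless channel, and the rate exceeds the finite input-output mutual information, then the expected variational distance to the i.i.d. output law vanishes. By the left inequality in (9), the law of $S+N_Z$ at level $k$ is therefore within expected distance $o(1)$ of $\mu_k=\mathcal N(0,(1+kP)\mathbf I)$. Since $X\sim\mathcal N(0,P\mathbf I)$, (5) holds up to $o(1)$.

*Reliability:* The receiver identifies $k$ from $\|Y\|^2/n\to1+a^2P+kb^2P$. It decodes $S$ while treating $aX+N_Y$ as Gaussian noise, which succeeds by the right inequality in (9). It then subtracts $bS$ and decodes $W$.

The $\ell$ resolvability distances, the error probability, and the probability of violating (4) all vanish in expectation. They thus vanish simultaneously for some sequence of jamming codebooks. Letting $P\uparrow P_\delta$ completes the proof. ∎

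## Appendix C: Achievability Proof of Theorem 2

### A. The Input Distribution

Fix $\epsilon\in(0,1)$, $\Omega'\in(0,\Omega)$ and $\lambda>0$, and define
$$s\triangleq\frac{\Omega'}\lambda,\qquad \kappa\triangleq\frac{(1-\epsilon)\log(1+\Omega')}{2\lambda},\qquad J\triangleq\lceil e^{d\kappa}\rceil .$$
Given a dictionary $u_1,\dots,u_J\in\mathbb R^d$, let $\xi_0=b^{-1}\sum_im_iu_i$, where the $m_i$ are i.i.d. Poisson of mean $\lambda/(\ell J)$. Then $b(\xi_1+\dots+\xi_\ell)$ is a combination of the $u_i$ with i.i.d. Poisson coefficients of mean $\lambda/J$. The density $p$ of $b(\xi_1+\dots+\xi_\ell)+N$ thus does not depend on $\ell$. Neither does the condition of Lemma 1, which reads
$$\frac\lambda J\sum_i\|u_i\|^2+\Big\|\frac\lambda J\sum_iu_i\Big\|^2<d\,\Omega. \tag{10}$$

Let $q_\ell$ be the output density in Lemma 1. Keeping only the inputs that consist of a single pulse, the mutual information $I_\ell$ in that lemma satisfies
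$$I_\ell\ge\frac\lambda\ell e^{-\lambda/\ell}\cdot\frac1J\sum_i\mathbb D\big(p(\cdot-\gamma u_i)\,\|\,q_\ell\big).$$
As $\delta\to0$, we have $\ell\delta\to1$ and $q_\ell\to p$ in variational distance. By lower semicontinuity of relative entropy, every dictionary satisfying (10) yields
$$L^-\ge\frac{\lambda\bar D}{d},\qquad\text{where }\ \bar D\triangleq\frac1J\sum_i\mathbb D\big(p(\cdot-\gamma u_i)\,\|\,p\big). \tag{11}$$

### B. Analysis of a Random Dictionary

Draw the $u_i$ independently from $\mathcal N(0,s\mathbf I)$ and let $d\to\infty$. The left-hand side of (10), divided by $d$, tends to $\lambda s=\Omega'$ in probability. So (10) holds with probability tending to one.

Let $\nu$ be Poisson of mean $\lambda$, let $v_0,v_1,\dots,v_\nu$ be dictionary words with independent uniform indices, and define
$$G\triangleq v_1+\dots+v_\nu+N,\qquad \Xi\triangleq\log\frac{p(G)}{p(G+\gamma v_0)}.$$
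Then $\bar D$ is the conditional mean of $\Xi$ given the dictionary. We condition on $\nu=k$ for some $k\le(1+\epsilon)\lambda$, and on the $k+1$ indices, which are distinct with probability tending to one.

*The numerator:* Keeping only the true term of the mixture $p$ gives
$$p(G)\ge e^{-\lambda}(\lambda/J)^k(2\pi)^{-d/2}e^{-\|N\|^2/2},$$
and hence
$$\tfrac1d\log p(G)\ge-k\kappa-\tfrac12\log(2\pi e)-o_{\rm P}(1). \tag{12}$$

*The denominator:* Group the terms of the mixture by the multiplicities $\mathbf j=(j_0,\dots,j_k)$ of $v_0,\dots,v_k$, and let
$$r_{\mathbf j}\triangleq(\gamma-j_0)v_0+\sum_{t=1}^k(1-j_t)v_t+N .$$
For fixed multiplicities of the other dictionary words, their contribution is a centered isotropic Gaussian vector. Averaging over these words turns the noise density into another centered isotropic Gaussian density, evaluated at $r_{\mathbf j}$. Whatever its variance, this value is at most $(2\pi e\|r_{\mathbf j}\|^2/d)^{-d/2}$. Therefore
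$$\mathbb E\big[p(G+\gamma v_0)\,\big|\,v_0,\dots,v_k,N\big]\le\sum_{\mathbf j}\ \prod_{t=0}^k\frac{(\lambda/J)^{j_t}}{j_t!}\cdot\left(\frac{2\pi e\|r_{\mathbf j}\|^2}{d}\right)^{-d/2}. \tag{13}$$

Let $z$ be the number of indices $t\ge1$ with $j_t=0$, so that $\sum_tj_t\ge j_0+k-z$. The Gram matrix of the $k+2$ vectors $v_t/\sqrt{sd}$ and $N/\sqrt d$ tends to the identity in probability. Thus, uniformly in $\mathbf j$,
$$\|r_{\mathbf j}\|^2/d\ge(1-o_{\rm P}(1))\big(1+s(\gamma-j_0)^2+sz\big).$$
Moreover, $\sum_{\mathbf j}\prod_t\lambda^{j_t}/j_t!=e^{\lambda(k+1)}$ does not depend on $d$. By Markov's inequality, $p(G+\gamma v_0)$ exceeds $d$ times the right-hand side of (13) with probability at most $1/d$. Together with (12), this gives
$$\frac\Xi d\ge\min_{j\in\{0,1,\dots\}}\ \min_{0\le z\le(1+\epsilon)\lambda}f(j,z)-o_{\rm P}(1),$$
where
$$f(j,z)\triangleq(j-z)\kappa+\tfrac12\log\big(1+s(\gamma-j)^2+sz\big).$$
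The function $f$ is concave in $z$, so its minimum over $z$ lies at an endpoint. At $z=(1+\epsilon)\lambda$ it is at least $\frac{\epsilon^2}2\log(1+\Omega')$. Hence $\Xi/d\ge\Delta_\lambda-o_{\rm P}(1)$, with
$$\Delta_\lambda\triangleq\min\Big\{\tfrac{\epsilon^2}2\log(1+\Omega'),\ \min_jf(j,0)\Big\}>0.$$

### C. Concluding the Achievability Proof

Let $\beta_\lambda\triangleq\Pr[\nu\le(1+\epsilon)\lambda]$ and $\eta\in(0,\Delta_\lambda)$. By averaging, there are dictionaries that satisfy (10) and for which $\Xi\ge d(\Delta_\lambda-\eta)$ with probability at least $\beta_\lambda-o(1)$. For any dictionary, the negative part of $\Xi$ has mean at most $\mathbb E\,e^{-\Xi}=1$. Thus
$$\bar D\ge(\beta_\lambda-o(1))\,d\,(\Delta_\lambda-\eta)-1 .$$
Letting $d\to\infty$ and $\eta\to0$ in (11) gives $L^-\ge\beta_\lambda\lambda\Delta_\lambda$.

Now let $\lambda\to\infty$, so that $\beta_\lambda\to1$. Only boundedly many $j$ matter in $\Delta_\lambda$, because $\lambda f(j,0)\ge j\lambda\kappa$ with $\lambda\kappa$ constant, while $\lambda f(0,0)\le\gamma^2\Omega'/2$. Therefore
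$$\lambda\Delta_\lambda\to\tfrac12\min_j\big\{j(1-\epsilon)\log(1+\Omega')+(\gamma-j)^2\Omega'\big\}.$$
Letting $\epsilon\to0$ and $\Omega'\to\Omega$ proves (7). ∎

## Appendix D: Converse Proofs of Theorems 1 and 2

### A. An Auxiliary Lemma

The following lemma replaces an arbitrary jammer by decoys. Its asymptotic terms refer to $n\to\infty$ with all other parameters fixed.

**Lemma 2.** Let $0\le b\le1$ and $\rho\in(0,1)$, and let $R$ be achievable at covertness level $\delta$. For all large $n$ there are exchangeable bounded random vectors $V_1,\dots,V_\ell\in\mathbb R^n$ such that:

1. The mutual information between any two disjoint groups of the $V_i$ is $O(1)$.
2. $\mathbb E\|V_1+\dots+V_k\|^2\le nkP_\delta+o(n)$ for $1\le k\le\ell$.
3. $nR\le\mathbb I\big(V_1;\ aV_1+b(V_2+\dots+V_\ell)+\rho N\big)+o(n)$.

We use Borell's reverse hypercontractive inequality [21] in its two-function form. If $\tilde N=\rho N+\sqrt{1-\rho^2}N'$, then $\mathbb E[f_1(N)f_2(\tilde N)]\ge\|f_1\|_{1-\rho}\|f_2\|_{1-\rho}$ for all nonnegative $f_1,f_2$, with norms taken under the standard Gaussian measure. For functions with values in $[0,1]$, this implies
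$$\mathbb E[f_1(N)f_2(\tilde N)]\ge\big(\mathbb Ef_1(N)\cdot\mathbb Ef_2(N)\big)^{1/(1-\rho)}. \tag{14}$$

### B. Proof of Lemma 2

*1) A set of harmless interference vectors.* Take a sequence of schemes achieving $R$, and let $\delta_n\triangleq\mathbb V(Q_0,Q_1)$. Since $b\le1$, we may write the receiver's output as
$$Y=aX+bU_0+\sqrt{1-b^2}\,N',\qquad U_0\triangleq S+N_Z\sim Q_0,$$
without changing its joint law with $(W,K)$. Let $e(u)$ be the error probability given $U_0=u$, and define
$$\mathcal A\triangleq\big\{u:\ e(u)\le\sqrt{P_e},\ \ \|u\|^2\le n(1+\Lambda)+n^{0.9}\big\}.$$
By (4) and the inequalities of Markov and Chebyshev, $Q_0(\mathcal A^c)\to0$.

*2) Repeated transmissions stay in this set.* Let $\omega_i=(W_i,K_i)$, $i=1,\dots,\ell$, be independent copies of $(W,K)$, independent of $U_0$. Set $X_i\triangleq\varphi(\omega_i)$ and $U_k\triangleq U_0+X_1+\dots+X_k$. We claim that for every $f:\mathbb R^n\to[0,1]$,
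$$\mathbb E\big[\mathbb 1\{U_0,\dots,U_k\in\mathcal A\}f(U_k)\big]\ge\int f\,dQ_0-k\delta_n-(k+1)Q_0(\mathcal A^c). \tag{15}$$
This is clear for $k=0$. To pass from $k$ to $k+1$, apply (15) to $\tilde f(u)\triangleq\mathbb E[(f\mathbb 1_{\mathcal A})(u+X)]$ and note that
$$\int\tilde f\,dQ_0=\int f\mathbb 1_{\mathcal A}\,dQ_1\ge\int f\,dQ_0-Q_0(\mathcal A^c)-\delta_n .$$
With $f=1$ and $\theta\triangleq(1-\ell\delta)/3>0$, we obtain
$$\Pr[U_0,\dots,U_\ell\in\mathcal A]\ge3\theta-o(1). \tag{16}$$

*3) Their energies add up.* On the event in (16), every $X_i=U_i-U_{i-1}$ satisfies $\|X_i\|^2\le cn$, where $c\triangleq4(2+\Lambda)$. Let $\bar X_i\triangleq X_i\mathbb 1\{\|X_i\|^2\le cn\}$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $\mathbb E[\bar X_1\bar X_1^{\mathsf T}]$ whose eigenvalues are at most $\sqrt n$. This matrix has trace at most $cn$, so the kernel of $\Pi$ has dimension at most $c\sqrt n$. Define $V_i\triangleq\Pi X_i$.

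If $B$ is $U_0$, or $\bar X_{i'}$ with $i'\ne i$, then by independence
$$\mathbb E\langle\Pi\bar X_i,B\rangle^2\le\sqrt n\ \mathbb E\|B\|^2=O(n^{3/2}).$$
With probability tending to one, all these inner products are thus at most $n^{0.9}$ in absolute value, and also
$$\|\Pi U_0\|^2\ge\|\Pi N_Z\|^2+2\langle\Pi S,N_Z\rangle\ge n-n^{0.9}.$$
Suppose that these bounds and the event in (16) hold. Expanding the left-hand side of $\|\Pi U_\ell\|^2\le n(1+\Lambda)+n^{0.9}$ shows that the event
$$\mathcal G\triangleq\Big\{\max_i\|X_i\|^2\le cn,\ \ \max_{i\ne i'}|\langle V_i,V_{i'}\rangle|\le n^{0.9},\ \ \sum_i\|V_i\|^2\le n\Lambda+(\ell^2+\ell+2)n^{0.9}\Big\}$$
then occurs. Hence $\Pr[\mathcal G,\,U_\ell\in\mathcal A]\ge2\theta$ for large $n$, and the event
$$\mathcal E\triangleq\mathcal G\cap\big\{\Pr[U_\ell\in\mathcal A\mid\omega_1,\dots,\omega_\ell]\ge\theta\big\}$$
has probability at least $\theta$.

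The vectors of the lemma are $V_1,\dots,V_\ell$ conditioned on $\mathcal E$. They are bounded, and they are exchangeable because $\mathcal E$ is a symmetric event in $\omega_1,\dots,\omega_\ell$. Property 2 follows from exchangeability and the definition of $\mathcal G$. The conditional law of the $\omega_i$ has relative entropy at most $\log(1/\theta)$ with respect to their original product law. The mutual information between disjoint groups of the $\omega_i$ is therefore at most $\log(1/\theta)$, which proves Property 1.

*4) A list decoder.* In this step, probabilities are not conditioned on $\mathcal E$. Consider a decoder that observes $K_1$ and
$$Y'\triangleq aX_1+b(X_2+\dots+X_\ell)+\rho N,\qquad N=bN_1+\sqrt{1-b^2}\,N_2 .$$
For $t=1,\dots,n$, it draws fresh independent copies $S^{(t)},X^{(t)},N_1^{(t)},N_2^{(t)}$ and computes
$$Y'+b\big(S^{(t)}+X^{(t)}\big)+\sqrt{1-\rho^2}\,\big(bN_1^{(t)}+\sqrt{1-b^2}\,N_2^{(t)}\big)=aX_1+bU^{(t)}+\sqrt{1-b^2}\,\tilde N^{(t)},$$
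where
$$U^{(t)}\triangleq S^{(t)}+X^{(t)}+\sum_{i=2}^\ell X_i+\rho N_1+\sqrt{1-\rho^2}N_1^{(t)},\qquad \tilde N^{(t)}\triangleq\rho N_2+\sqrt{1-\rho^2}N_2^{(t)}.$$
It applies $g(\cdot,K_1)$ to each of these $n$ vectors and lists the results.

The collection $(U^{(t)})_t$, the collection $(\tilde N^{(t)})_t$ and $\omega_1$ are mutually independent. Given the $U^{(t)}$, the first trial with $U^{(t)}\in\mathcal A$ thus errs with probability $e(U^{(t)})\le\sqrt{P_e}$. It remains to control the event $\mathcal F$ that there is no such trial.

Condition on $\omega_2,\dots,\omega_\ell$, and let $q$ be the conditional probability of $U_\ell\in\mathcal A$. By Markov's inequality, $\mathcal E$ has conditional probability at most $q/\theta$, so we may assume $q>0$. Given also $N_1$, the $U^{(t)}$ are i.i.d. Let $\mathcal B$ be the set of values of $N_1$ for which $U^{(1)}\in\mathcal A$ has probability at most $n^{-1/2}$. Apply (14) with $f_1=\mathbb 1_{\mathcal B}$ and
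$$f_2(y)=\Pr\Big[S^{(1)}+X^{(1)}+\sum_{i=2}^\ell X_i+y\in\mathcal A\ \Big|\ \omega_2,\dots,\omega_\ell\Big],$$
whose Gaussian mean is $q$. This gives $n^{-1/2}\ge(q\Pr[N_1\in\mathcal B])^{1/(1-\rho)}$. Hence $\mathcal F$ has conditional probability at most $n^{-(1-\rho)/2}/q+e^{-\sqrt n}$. The events $\mathcal E$ and $\mathcal F$ are independent given $\omega_2,\dots,\omega_\ell$, and so
$$\Pr[\mathcal E\cap\mathcal F]\le\theta^{-1}\big(n^{-(1-\rho)/2}+e^{-\sqrt n}\big)\to0 .$$
Since $\Pr[\mathcal E]\ge\theta$, the list contains $W_1$ with probability $1-o(1)$ conditioned on $\mathcal E$.

*5) The rate bound.* From now on, all quantities are conditioned on $\mathcal E$. This does not affect the noise or the decoder's randomness. The relative entropy bound in Step 3 gives $\mathbb H(W_1|K_1)\ge\log\mathsf M-\log(1/\theta)$. With $Y''\triangleq aV_1+b(V_2+\dots+V_\ell)+\rho N$, we have
$$\begin{aligned}(1-o(1))\log\mathsf M&\overset{(a)}\le\mathbb I(\omega_1;Y')+O(\log n)\\&\overset{(b)}\le\mathbb I(\omega_1;\Pi Y')+O(\sqrt n\log n)\\&\overset{(c)}\le\mathbb I(V_1;Y'')+O(\sqrt n\log n).\end{aligned}$$
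These steps are justified as follows:

- (a) is Fano's inequality for lists of size $n$.
- (b) holds because the component of $Y'$ in the kernel of $\Pi$ consists of independent Gaussian noise and a signal of energy $O(n)$, in at most $c\sqrt n$ dimensions.
- (c) holds because $\Pi Y'=\Pi Y''$ and $\mathbb I(\omega_1;Y''|V_1)\le\mathbb I(\omega_1;\omega_2,\dots,\omega_\ell)\le\log(1/\theta)$.

This proves Property 3. ∎

### C. Converse to Theorem 1

Clearly $C(\delta)\le C_0(\delta)$, and by Appendix B the latter is the capacity for $b=0$. For $b=0$, Lemma 2 gives
$$nR\le\mathbb I(V_1;aV_1+\rho N)+o(n)\le\frac n2\log\big(1+a^2P_\delta/\rho^2\big)+o(n).$$
Letting $n\to\infty$ and then $\rho\to1$ proves (6). ∎

### D. Converse to Theorem 2

The term $j=0$ in (8) follows from Theorem 1. Fix $j\ge1$, take the vectors of Lemma 2, and define
$$\sigma^2\triangleq\rho^2/j,\qquad r\triangleq\lceil\ell/j\rceil,\qquad \tau\triangleq a/j-b,$$
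$$B_k\triangleq b(V_1+\dots+V_k),\qquad G_k\triangleq B_k+\sigma N .$$

*1) Splitting the output into $j$ parts.* Let $1\le k\le r$. Since $j(k-1)\le\ell-1$, we can choose disjoint sets $\mathcal J_1,\dots,\mathcal J_j\subseteq\{2,\dots,\ell\}$ of size $k-1$. Let $V_*$ collect the vectors among $V_2,\dots,V_\ell$ that belong to none of them. Write $\rho N=\sigma(N^{(1)}+\dots+N^{(j)})$, and set
$$G^{(i)}\triangleq b\sum_{t\in\mathcal J_i}V_t+\sigma N^{(i)},\qquad Y^{(i)}\triangleq\frac ajV_1+G^{(i)} .$$
Then
$$\begin{aligned}nR&\overset{(a)}\le\mathbb I\big(V_1;Y^{(1)},\dots,Y^{(j)}\,\big|\,V_*\big)+o(n)\\&\le\sum_{i=1}^j\Big[h(Y^{(i)})-h\big(G^{(i)}\,\big|\,V_1,V_*,G^{(1)},\dots,G^{(i-1)}\big)\Big]+o(n)\\&\overset{(b)}\le j\big[h(G_k+\tau V_k)-h(G_{k-1})\big]+o(n).\end{aligned} \tag{17}$$
Here, (a) holds by Properties 1 and 3, because $Y''$ is a function of $V_*$ and the $Y^{(i)}$. In (b), Property 1 lets us drop the conditioning at a cost of $O(1)$. By exchangeability, $G^{(i)}$ then has the law of $G_{k-1}$, and $Y^{(i)}$ has the law of $G_{k-1}+\frac ajV_k=G_k+\tau V_k$.

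*2) Comparing with one more decoy.* Let $e^{-\psi}$ be the density of $G_k$. Differentiating this Gaussian mixture gives
$$\nabla\psi(y)=\frac{y-\mathbb E[B_k|G_k=y]}{\sigma^2},\qquad \nabla^2\psi(y)=\frac{\mathbf I}{\sigma^2}-\frac{\operatorname{Cov}(B_k|G_k=y)}{\sigma^4}\preceq\frac{\mathbf I}{\sigma^2}.$$
By the nonnegativity of relative entropy and Taylor's theorem,
$$h(G_k+\tau V_k)\le\mathbb E\,\psi(G_k+\tau V_k)\le h(G_k)+\tau\,\mathbb E\langle V_k,\nabla\psi(G_k)\rangle+\frac{\tau^2\,\mathbb E\|V_k\|^2}{2\sigma^2}. \tag{18}$$
By exchangeability and the orthogonality principle,
$$\mathbb E\langle V_k,\nabla\psi(G_k)\rangle=\frac{\mathbb E\langle B_k,\nabla\psi(G_k)\rangle}{kb}=\frac{\mathbb E\big\|B_k-\mathbb E[B_k|G_k]\big\|^2}{kb\,\sigma^2}.$$
The estimation error is at most that of the best estimator proportional to $G_k$. Property 2 therefore yields
$$0\le\mathbb E\langle V_k,\nabla\psi(G_k)\rangle\le\frac{nbP_\delta}{\sigma^2+kb^2P_\delta}+o(n). \tag{19}$$
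Combining (17)–(19), we obtain for every $k\le r$
$$\frac{nR}j\le h(G_k)-h(G_{k-1})+\frac{n\tau^+bP_\delta}{\sigma^2+kb^2P_\delta}+\frac{n\tau^2P_\delta}{2\sigma^2}+o(n). \tag{20}$$

*3) Summing over the levels.* Average (20) over $k=1,\dots,r$. The entropies telescope, and
$$h(G_r)-h(G_0)\le\frac n2\log\Big(1+\frac{rb^2P_\delta}{\sigma^2}\Big)+o(n),\qquad \sum_{k=1}^r\frac{b^2P_\delta}{\sigma^2+kb^2P_\delta}\le\log\Big(1+\frac{rb^2P_\delta}{\sigma^2}\Big).$$
Letting $n\to\infty$ and then $\rho\to1$, we conclude that for every $\delta\in(0,1)$
$$C(\delta)\le\frac{j+2(\gamma-j)^+}{2r}\log\Big(1+\frac{jr}{\ell}\,\Omega\Big)+\frac{(\gamma-j)^2\,\Omega}{2\ell}.$$
As $\delta\to0$, we have $\ell\delta\to1$ and $jr/\ell\to1$. Dividing by $\delta$ proves (8). ∎
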